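\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{exe}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[The Schoen--Wolpert--Yau constant]{The optimal constant in the Schoen--Wolpert--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schoen, Wolpert and Yau showed that on a closed hyperbolic surface of genus $g$, each Laplace eigenvalue $\lambda_k$ with $1\leq k\leq 2g-3$ is at least a constant $c_{g,k}>0$ times the length needed to cut the surface into $k+1$ parts. We prove that for $k=1$ and $g\geq8$ the best constant is exactly $\pi^{-2}(1-\cos\frac{\pi}{2g-2})$. We then prove that it is at least $(1-o(1))/(8g^2)$ for all $k$ simultaneously, and that it is asymptotic to $\frac12(2g-1-k)^{-2}$ as long as $k/g$ stays away from $2$. Earlier work gave the order of magnitude for $k=1$ and $k=2$.
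\end{abstract}

\maketitle

\section{Introduction}

This article concerns lower bounds for the low Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ of a closed connected orientable hyperbolic surface $X$ of genus $g$. By a theorem of Otal and Rosas \cite{OR}, $\lambda_{2g-2}>\frac14$. The preceding eigenvalues can be arbitrarily small, and their size is governed by the following lengths.

\begin{definition}
A multi-geodesic is a union of disjoint simple closed geodesics. For $1\leq k\leq 2g-3$, let $l_k(X)$ be the least length of a multi-geodesic whose complement has at least $k+1$ components. We put
\[
c_{g,k}=\inf_X\frac{\lambda_k(X)}{l_k(X)},
\]
where $X$ ranges over the surfaces of genus $g$.
\end{definition}

Schoen, Wolpert and Yau \cite{SWY} proved in 1980 that $c_{g,k}>0$; see also \cite{DR}. Colbois \cite{Colbois} and Burger \cite{Burger} described the low eigenvalues by means of weighted graphs when geodesics are pinched in fixed genus. How $c_{g,k}$ depends on the genus was understood much later. Wu and Xue \cite{WX} showed that $c_{g,1}$ has order $g^{-2}$, and He and Wu \cite{HW} showed the same for $c_{g,2}$. There are related bounds in terms of the injectivity radius \cite{GLN}, and analogues for the Steklov problem \cite{Perrin,HMP,CCH}. As far as we know, the order of $c_{g,k}$ was open for $k\geq3$, and its asymptotic value was not known for any $k$.

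For the first eigenvalue we find the exact value.

\begin{theorem}\label{thm1}
If $\lambda_1(X)\leq\frac14$, or if $g\geq8$, then
\[
\lambda_1(X)>\frac1{\pi^2}\Big(1-\cos\frac{\pi}{2g-2}\Big)\,l_1(X).
\]
The constant is optimal in every genus. In particular, it equals $c_{g,1}$ for $g\geq 8$.
\end{theorem}

This is a counterpart for surfaces of Fiedler's inequality between the spectral gap and the edge connectivity of a graph \cite{Fiedler}. Our second result covers all the low eigenvalues at once.

\begin{theorem}\label{thm2}
For every $\varepsilon\in(0,1)$ there is $g_0$ such that, for all $X$ of genus $g\geq g_0$ and all $1\leq k\leq 2g-3$,
\[
\lambda_k(X)\geq\frac{(1-\varepsilon)\,l_k(X)}{2\max\{2g-1-k,\ \varepsilon g\}^2}\geq\frac{1-\varepsilon}{8g^2}\,l_k(X).
\]
\end{theorem}

Example \ref{chain} gives $c_{g,k}\leq\frac12(2g-1-k)^{-2}$. Hence, as $g\to\infty$,
\[
c_{g,k}\sim\frac1{2(2g-1-k)^2}\qquad\text{uniformly for }1\leq k\leq(2-\varepsilon)g.
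\]
In particular $g^2c_{g,k}\to\frac18$ for every fixed $k$. When $2g-k=o(g)$ we obtain only the lower bound, and we do not claim that it is sharp there.

Our starting point is the idea used by Perrin \cite{Perrin} for the Steklov problem. In a Cheeger-type argument one only needs to measure level sets that separate the surface in an essential way, and these are no shorter than the shortest separating curve. She combines this with Neumann problems on well chosen subdomains. In her setting the maximum principle excludes the inessential level sets. Laplace eigenfunctions do have such level sets, so we straighten each one into a multi-geodesic and keep an exact account of the area that is lost. For higher eigenvalues we measure the straightened level sets separately in each cell of a partition adapted to the eigenfunctions.

We also use rearrangement along an isoperimetric profile \cite{BBG}, Maskit's comparison of hyperbolic and extremal length \cite{Maskit}, greedy cutting as in \cite{SV}, and Friedlander's spanning tree argument for metric graphs \cite{Friedlander}. Discarding discs and annuli from a level set is a device of \cite{OR}.

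Section \ref{sec2} contains the estimates on level sets and two rough bounds. Section \ref{sec3} has two parts, one for each theorem.

\section{Level sets and Neumann problems}\label{sec2}

\subsection{Laplace eigenvalues}
We write $N=2g-2$, so that $X$ has area $2\pi N$. Areas and lengths are denoted by $|\cdot|$. The letter $C$ stands for universal constants, which may change from line to line.

A closed geodesic is \emph{short} if its length is less than $\frac1{10}$. By the collar theorem \cite[Chapter 4]{Buser}, short simple closed geodesics are disjoint, and they have disjoint tubular neighborhoods whose boundary curves have length $1$. We call these neighborhoods \emph{collars}. In Fermi coordinates their metric is $dr^2+\cosh^2r\,ds^2$.

A \emph{piece} is a component of the surface obtained by cutting $X$ along a possibly empty family of short geodesics. Its eigenvalues are always those of the Neumann problem. By the min-max principle, the pieces of any such decomposition together have at least $k+1$ eigenvalues in $[0,\lambda_k(X)]$.

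\subsection{Straightening level sets}
Let $Y$ be a piece. For $\Omega\subset Y$, the symbol $\partial\Omega$ means the boundary relative to $Y$.

\begin{definition}
Let finitely many disjoint smooth simple closed curves in the interior of $Y$ divide $Y$ into regions. The non-contractible ones cut $Y$ into annuli and surfaces $W$ with $\chi(W)<0$. Each $W$ is isotopic to a component $W^*$ of $Y$ cut along the corresponding geodesics. Removing from $W$ the discs bounded by the contractible curves leaves one region $R$, and we put $R^*=W^*$. For all other regions, $R^*=\emptyset$. The \emph{core} $\Omega^*$ of a union of regions $\Omega$ is the union of the $R^*$ with $R\subset\Omega$.
\end{definition}

Adding curves to the system does not change $\Omega^*$. So, on sets bounded by curves of one system, taking cores respects inclusions, complements and intersections, up to boundaries. We have $|\Omega^*|\in2\pi\mathbb Z$, and each component of $\partial\Omega^*$ is homotopic to a component of $\partial\Omega$. The next lemma is close to the isoperimetric inequalities of \cite{AM}.

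\begin{lemma}\label{iso}
We have $|\partial\Omega|^2\geq|\partial\Omega^*|^2+(|\Omega|-|\Omega^*|)^2$.
\end{lemma}

\begin{proof}
Give each component $\alpha$ of $\partial\Omega$ the boundary orientation. Lift it to a closed curve in the associated hyperbolic cylinder, or in the hyperbolic plane if it is contractible. In positively oriented Fermi coordinates put
\[
l_\alpha=\Big|\int_\alpha ds\Big|,\qquad a_\alpha=\int_\alpha\sinh r\,ds.
\]
If $\alpha$ is non-contractible, $l_\alpha$ is the length of its geodesic and $a_\alpha$ is the signed area between the two curves. Otherwise $l_\alpha=0$ and $a_\alpha$ is the signed area of the disc bounded by $\alpha$. In both cases
$\sqrt{l_\alpha^2+a_\alpha^2}\leq\int_\alpha\cosh r\,|ds|\leq|\alpha|$.
Now $\sum l_\alpha\geq|\partial\Omega^*|$, and $\sum a_\alpha=|\Omega|-|\Omega^*|$ by Gauss--Bonnet. The triangle inequality in $\mathbb R^2$ gives the result.
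\end{proof}

Straightening all its level sets turns a function on $Y$ into a function on a set of pairs of pants.

\begin{prop}\label{transfer}
Let $f$ be smooth on $Y$ and let $\mathcal C$ be a compact set containing the boundary of $Y$. Let $\Gamma$ be a multi-geodesic whose components are homotopic to simple closed curves in $\mathcal C$. Call $t\in\mathbb R$ admissible if it is a regular value of $f$ and $t\notin f(\mathcal C)$.

There are a pants decomposition of $Y$ containing $\Gamma$, and a number $t_p$ for each of its pants $p$, such that
\[
\{f>t\}^*=\bigcup_{t_p>t}p
\]
for all admissible $t$ other than the $t_p$. Moreover, let $S$ be a measurable set of admissible values, and put $\theta(t)=\int_0^t\mathbf 1_S$ and $\phi(p)=\theta(t_p)$. Then
\begin{gather}
\sum_\gamma|\gamma|\,\big(\phi(p_\gamma)-\phi(p'_\gamma)\big)^2\leq\pi\int_Y|\nabla f|^2,\label{energy}\\
\Big|2\pi\sum_p\phi(p)^2-\int_Y\theta(f)^2\Big|\leq2\int_Y|f|\,|\nabla f|.\label{mass}
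\end{gather}
Here $\gamma$ runs over the interior pants curves, and $p_\gamma,p'_\gamma$ are the pants on its two sides.
\end{prop}

\begin{proof}
Disjoint simple closed curves have disjoint or equal geodesics. Hence $\Gamma$ and all the $\partial(\{f>t\}^*)$ with $t$ admissible lie in one pants decomposition. The cores are nested, so we may take for $t_p$ the supremum of the admissible $t$ with $p\subset\{f>t\}^*$.

Let $U_\gamma$ be the union of the components of admissible level sets that are homotopic to $\gamma$. These sets are disjoint. Every admissible level strictly between $t_{p_\gamma}$ and $t_{p'_\gamma}$ has a component in $U_\gamma$. The set $U_\gamma$ lifts injectively to the hyperbolic cylinder of $\gamma$, which is conformal to a flat cylinder of circumference $|\gamma|$ and height $\pi$. Each lifted curve has flat length at least $|\gamma|$. The coarea formula and the Cauchy--Schwarz inequality in the flat metric give
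\[
|\gamma|\,|\phi(p_\gamma)-\phi(p'_\gamma)|\leq\Big(\pi|\gamma|\int_{U_\gamma}|\nabla f|^2\Big)^{1/2},
\]
and \eqref{energy} follows.

Finally, $\int_Y\theta(f)_+^2=\int_0^\infty2\theta\theta'\,|\{f>t\}|\,dt$, and $2\pi\sum\phi(p)_+^2$ is the same integral with $\{f>t\}^*$ in place of $\{f>t\}$. By Lemma \ref{iso} the two differ by at most
\[
\int_0^\infty2t\,|\{f=t\}|\,dt=2\int_Yf_+|\nabla f|.
\]
Adding the same estimate for the negative parts gives \eqref{mass}.
\end{proof}

We say that $\gamma$ \emph{spans} $t$ if $t$ lies strictly between $t_{p_\gamma}$ and $t_{p'_\gamma}$. Let $Z$ be a set of pants, listed as $p_1,p_2,\dots$ in increasing order of $t_p$. Its $r$-th \emph{gap} is the interval $(t_{p_r},t_{p_{r+1}})$. The \emph{weight} $w_r$ of this gap is the total length of the curves between $\{p_1,\dots,p_r\}$ and the rest of $Z$. Its \emph{size} is $d_r=\phi(p_{r+1})-\phi(p_r)$. The square of a sum of sizes is at least the sum of their squares, so \eqref{energy} implies
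\begin{equation}\label{gaps}
\sum_Z\sum_rw_rd_r^2\leq\pi\int_Y|\nabla f|^2
\end{equation}
for any family of disjoint sets $Z$.

\subsection{Two rough estimates}
Let $Y$ be a piece of area $2\pi n$. Removing its collars and boundary half-collars leaves a surface $T$, possibly disconnected, with $\chi(T)=-n$ and uniformly bounded geometry. We fix a simplicial triangulation of $T$ of bounded degree, with at most $Cn$ triangles, all uniformly bi-Lipschitz to a fixed one.

\begin{lemma}\label{weyl}
There is a universal $\lambda_*>0$ with the following property. Let $0<\delta\leq\frac1{10}$, and suppose that no multi-geodesic of length less than $\delta$ disconnects $Y$. For $\lambda\leq\lambda_*$, the number $i$ of eigenvalues of $Y$ in $(0,\lambda]$ is at most $Cn\sqrt{\lambda/\delta}$.
\end{lemma}

\begin{proof}
Form a graph on the triangles. Join two triangles with a common side by an edge of weight $1$. For each interior short geodesic $\gamma$, choose a triangle along each end of its collar and join the two by an edge of weight $|\gamma|$. Every edge cut has weight at least $\delta$.

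Let $Q$ be the Dirichlet form of this graph, and let $\bar f$ be the vector of the means of $f$ on the triangles. Then
\[
Q(\bar f)\leq C\int_Y|\nabla f|^2,\qquad\int_Yf^2\leq C\|\bar f\|^2+C\int_Y|\nabla f|^2.
\]
This follows from the Poincar\'e and trace inequalities on triangles and from two integrations in the variable $r$. First, the means of $f$ on the two ends of the collar of $\gamma$ differ by at most $(\frac{\pi}{|\gamma|}\int|\nabla f|^2)^{1/2}$, the integral being over the collar. Second, on a half-collar with outer end $\beta$ we have $\int f^2\leq2\int_\beta f^2+4\int|\nabla f|^2$.

If $\lambda_*$ is small, the graph therefore has orthonormal eigenvectors $\psi_1,\dots,\psi_i$ with eigenvalues in $(0,C\lambda]$. Let $\psi$ be a unit vector in their span, and let $y_1\leq y_2\leq\dots$ be its values. As in \eqref{gaps}, $\delta\sum(y_{r+1}-y_r)^2\leq Q(\psi)\leq C\lambda$. Since $\psi$ changes sign,
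\[
\max\psi^2\leq\sum_r(y_{r+1}-y_r)(|y_r|+|y_{r+1}|)\leq C\sqrt{\lambda/\delta}.
\]
Thus $\sum_a\psi_a(x)^2\leq C\sqrt{\lambda/\delta}$ at each vertex $x$. We sum over $x$.
\end{proof}

\begin{lemma}\label{cheap}
There is a universal $c_*>0$ such that, if $n\geq2$ and $1\leq i\leq c_*n/\log n$, then a multi-geodesic of length at most $Ci\log n$ cuts $Y$ into at least $i+1$ parts.
\end{lemma}

\begin{proof}
Call a connected set essential if its fundamental group has non-abelian image in $\pi_1(Y)$. We shall find $i+1$ disjoint essential subgraphs of the triangulation, each with $O(\log n)$ edges. Thin neighborhoods of them have non-empty cores with disjoint interiors, and we cut along the boundaries of these cores.

Let $\rho>0$ be a small universal constant. Take a maximal disjoint family of essential subgraphs with at most $C\rho^{-1}\log n$ edges each. Suppose that it has at most $i$ members. If $c_*$ is small they contain at most $\rho n$ vertices, which we delete. In what remains, grow a ball until the next sphere has at most $\rho$ times as many vertices as the ball, delete that sphere, and repeat outside the ball. In all, at most $C\rho n$ vertices are deleted, and the remaining components have radius $O(\rho^{-1}\log n)$. None is essential, since two non-commuting fundamental loops would enlarge our family.

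Let $U$ be a regular neighborhood in $T$ of the subcomplex spanned by the remaining vertices. Then $\chi(U)\leq-n+C\rho n$, and at most $C\rho n$ boundary curves of $U$ are not boundary curves of $T$. An inessential component of $U$ is planar. It contains at most two boundary curves of $T$, because they must all be homotopic to the same geodesic. Hence $\chi(U)\geq-C\rho n$. For small $\rho$ this is a contradiction.
\end{proof}

\section{Optimal estimates for Laplace eigenvalues}\label{sec3}

\subsection{The exact constant for the first eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $L=l_1(X)$. In the first three steps we assume $\lambda_1\leq\frac14$ and write $\lambda_1=\sigma(1-\sigma)$ with $0<\sigma\leq\frac12$.

\step{Step 1: rearrangement.}
Define
\[
I(v)=\min\Big\{v,\ \min_{j\geq1}\sqrt{L^2+(v-2\pi j)^2}\Big\}.
\]
A core is empty, or equals $X$, or has boundary of length at least $L$. By Lemma \ref{iso}, $|\partial\Omega|\geq I(|\Omega|)$ whenever $|\Omega|\leq\pi N$. Choose a first eigenfunction $f$ with $|\{f>0\}|\leq\pi N$, and let $u$ be the decreasing rearrangement of $f_+$ on $[0,\pi N]$. It is bounded and locally absolutely continuous, and $u(\pi N)=0$. The coarea formula and the Cauchy--Schwarz inequality give
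\begin{equation}\label{rearr}
\int_0^{\pi N}I^2u'^2\leq\int_X|\nabla f_+|^2=\sigma(1-\sigma)\int_0^{\pi N}u^2.
\end{equation}

\step{Step 2: reduction to a path.}
Put
\[
v_0=\min_{j\geq1}\Big(\pi j+\frac{L^2}{4\pi j}\Big),\qquad v_j=\max\{v_0,(2j-1)\pi\}\quad(j\geq1).
\]
Then $I(v)=v$ on $[0,v_0]$, and $I(v)^2=L^2+(v-2\pi j)^2$ on $(v_j,v_{j+1})$ for $j\geq1$. Consequently
\[
|I'|\leq1,\qquad I(v_j)\geq v_0,\qquad II'=v-2\pi\,\#\{j\geq1:v_j<v\}.
\]
Let $\psi=I^\sigma u$. We integrate the identity
\[
I^{2-2\sigma}\psi'^2=I^2u'^2+\sigma II'(u^2)'+\sigma^2I'^2u^2,
\]
treating the middle term by parts. With \eqref{rearr} this gives
\begin{equation}\label{ground}
\int_0^{\pi N}I^{2-2\sigma}\psi'^2\leq2\pi\sigma\sum u(v_j)^2\leq2\pi\sigma v_0^{-2\sigma}\sum\psi(v_j)^2,
\end{equation}
where the sums run over the $j\geq1$ with $v_j<\pi N$. The function $\psi$ is not constant near $0$, so the sums are positive. In particular $v_0<\pi N$, and the sums run over $1\leq j\leq N/2$.

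Put $y_j=\psi(v_j)$ and $y_{N+1-j}=-y_j$ for these $j$. Extend $\psi$ oddly and $I$ evenly about $\pi N$, and let
\[
R=\int_{-\pi}^{\pi}(L^2+x^2)^{\sigma-1}dx.
\]
We apply the Cauchy--Schwarz inequality between consecutive points among the $v_j$ and their reflections. The positive contribution of $[0,v_0]$ to \eqref{ground} is not used, so
\[
\sum_{j=1}^{N-1}(y_{j+1}-y_j)^2<2\pi\sigma Rv_0^{-2\sigma}\sum_{j=1}^Ny_j^2.
\]
We have $\sum y_j=0$, and a path with $N$ vertices has spectral gap $2(1-\cos\frac\pi N)$. Therefore
\begin{equation}\label{path}
\frac L{\pi^2}\Big(1-\cos\frac\pi N\Big)<\sigma J(\sigma),\qquad\text{where }J(\sigma)=\frac L\pi Rv_0^{-2\sigma}.
\end{equation}

\step{Step 3: $J(\sigma)\leq1-\sigma$.}
The function $J$ is an integral of exponentials in $\sigma$, so it is convex, and it suffices to check $\sigma=0$ and $\sigma=\frac12$. With $z=\pi/L$,
\[
J(0)=\frac2\pi\arctan z<1,\qquad J\Big(\frac12\Big)=\frac2\pi\cdot\frac{\arcsinh z}{\min_{j\geq1}(jz+\frac1{4jz})}.
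\]
The tangent line to $\arcsinh$ at $\frac43$ and the inequality of arithmetic and geometric means show that, for $y>0$,
\[
\arcsinh y\leq\frac3{10}+\frac35y\leq\frac34\Big(y+\frac1{4y}\Big).
\]
Taking $y=jz\geq z$ gives $J(\frac12)\leq\frac3{2\pi}<\frac12$. By \eqref{path}, the inequality of the theorem holds when $\lambda_1\leq\frac14$.

\step{Step 4: the case $\lambda_1>\frac14$ and $g\geq8$.}
Now $N\geq14$. A shortest closed geodesic has length $l\leq2\arccosh(N+1)\leq N/2$, since a disc of radius $l/2$ embeds in $X$. Widen its tubular neighborhood until it first touches itself, at distance $w$. Then $2l\sinh w\leq2\pi N$. A slightly narrower neighborhood, together with a thin band along the orthogonal geodesic arc through a point of contact, has a core of area $2\pi$. Hence
\[
L\leq2l\cosh w\leq N\sqrt{1+4\pi^2}\leq N^2/2.
\]
Since $1-\cos\frac\pi N\leq\frac{\pi^2}{2N^2}$, the right-hand side in the theorem is at most $\frac14$, which proves the inequality. Optimality follows from the next example.
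\end{proof}

\begin{exe}\label{chain}
Glue pairs of pants $P_1,\dots,P_N$ in a chain, with $P_r$ and $P_{r+1}$ sharing one curve for odd $r$ and two curves for even $r$. Close up $P_1$ and $P_N$ along curves of length $l$. Give the link between $P_r$ and $P_{r+1}$ total length $l^2$ for $r<k$, and $l$ for $r\geq k$. For small $l$, a multi-geodesic shorter than $l$ consists of pants curves and can sever only the first $k-1$ links. Thus $l_k\geq l$.

Around each pants curve $\gamma$ take the tube whose ends have length $|\gamma|^{1/2}$. As $l\to0$, its area tends to $0$ and its modulus is asymptotic to $\pi/|\gamma|$. Consider the functions equal to a constant $y_r$ on each $P_r$ outside the tubes, and harmonic inside them. Their Rayleigh quotient is at most
\[
\frac l{2\pi^2}\Bigg(\frac{\sum_{r\geq k}(y_{r+1}-y_r)^2}{\sum_ry_r^2}+o(1)\Bigg).
\]
The fraction belongs to a graph made of $k-1$ isolated vertices and a path with $N-k+1$ vertices. By the min-max principle, $\lambda_k\to0$ and
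\[
c_{g,k}\leq\frac1{\pi^2}\Big(1-\cos\frac\pi{2g-1-k}\Big)\leq\frac1{2(2g-1-k)^2}.
\]
\end{exe}

\subsection{The asymptotic constant for all low eigenvalues}

One case of the proof needs two elementary lemmas. Let $G$ be a finite connected graph with positive vertex masses $\mu$ of sum $1$. A set of vertices is \emph{pendant} if exactly one of its vertices, its \emph{gate}, has neighbors outside it. Such a set is connected.

\begin{lemma}\label{plane}
Assign a point of $\mathbb R^2$ to each vertex of $G$. There are $x\in[\frac14,\frac13]$ and a line through one of these points with the following property. Every connected set of vertices lying strictly on one side of the line has mass at most $1-2x$ and contains no pendant set of mass greater than $x$.
\end{lemma}

\begin{proof}
Two pendant sets $U,U'$ of mass at most $\frac12$ are disjoint, nested, or have the same gate. Indeed, suppose that they meet and have different gates. Their union is not all of $G$, so one gate, say that of $U'$, has a neighbor outside the union. This gate is not in $U$. Since $U$ is connected, $U\subset U'$.

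Let $x$ be the largest among $\frac14$ and the numbers $\min_a\mu(V_a)$, where $V_1,V_2,V_3$ are disjoint pendant sets. Let $\mathcal U$ be the family of pendant sets with mass in $(x,1-2x]$. Minimal members of $\mathcal U$ with different gates are disjoint. So the minimal members have at most two gates in all, and every member contains one of these gates.

Suppose first that $x=\frac14$ and that there is at most one such gate. Rotate a line about its point, or about any of the points if $\mathcal U$ is empty, until both open half-planes have mass at most $\frac12$. This line has the required property.

In all other cases there are disjoint pendant sets $V,V'$ with masses in $[x,1-2x]$ such that every member of $\mathcal U$ contains the gate of one of them. This is clear if the minimal members have two gates. Otherwise $x>\frac14$, and we take a triple $V_1,V_2,V_3$ that realizes $x$. Their masses lie in $[x,1-2x]$. If $\mathcal U$ is empty, we use $V_1,V_2$. If not, let $V$ be a minimal member. It shares its gate with at most one $V_a$, and it contains at most one $V_a$ because $2x>1-2x$. If it lies inside one $V_a$, it misses the others. So it is disjoint from some $V_a$, which we take as $V'$.

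Choose a line through the points of the gates of $V$ and $V'$. A connected set avoiding these gates lies in $V$, in $V'$, or outside both. Thus it has mass at most $1-2x$, and it contains no member of $\mathcal U$.
\end{proof}

\begin{lemma}\label{sturm}
If $x\in[\frac14,\frac13]$, $u\in H^1(0,1-2x)$ and $u(1-2x)=0$, then
\[
\frac12\int_0^xu'^2+\frac43\int_x^{1-2x}u'^2\geq\pi^2\int_0^{1-2x}u^2.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ equal $\frac12$ on $[0,x]$ and $\frac43$ afterwards. By Sturm's criterion it suffices to show that the solution of $-(\kappa y')'=\pi^2y$ with $y(0)=1$ and $y'(0)=0$ is positive on $[0,1-2x]$. Put $\alpha=\sqrt2\pi x$ and $\beta=\frac{\sqrt3}2\pi(1-3x)$, both in $[0,\frac\pi2)$. Solving the equation on the two intervals, we find that positivity amounts to
\[
\tan\alpha\tan\beta<\sqrt{8/3}=1.63299\dots
\]
At $x=\frac14$ the product is less than $2.0181\cdot0.809<1.6327$.

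The logarithmic derivative of the product in $x$ has the sign of $\sin2\beta-\rho\sin2\alpha$, where $\rho=\frac{3\sqrt3}{2\sqrt2}$. We have $2\beta/\rho\leq\pi-2\alpha\leq\frac\pi2$, so $\sin2\beta\leq\rho\sin(2\beta/\rho)\leq\rho\sin2\alpha$. Hence the product does not increase with $x$.
\end{proof}

We also use a theorem of Parlier \cite[Theorem 1.1]{Parlier}: every closed hyperbolic surface of genus $g$ has a pants decomposition of total length at most $Cg^{3/2}(\log g)^{3/2}$. For $k\leq c_*N/\log N$, Lemma \ref{cheap} with $Y=X$ can replace it below.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a small $\eta\in(0,\varepsilon)$ and put
\[
\lambda=\lambda_k(X),\quad M=\max\{N-k+1,\varepsilon g\},\quad\Lambda=2M^2\lambda,\quad\delta=\min\{\tfrac1{10},\eta^4\Lambda\}.
\]
It suffices to prove that $l_k(X)\leq(1+C\eta)\Lambda$ when $N$ is large in terms of $\eta$. By Parlier's theorem we may assume $\Lambda\leq N^{5/3}$. Then $\lambda\leq C\eta^{-2}N^{-1/3}\leq\lambda_*$.

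\step{Step 1: cutting along the shortest separating curves.}
Start with the single piece $X$. Suppose that we have $r\leq k$ pieces, and let $\delta_r$ be the least length of a multi-geodesic that disconnects one of them. The pieces have at least $k+1-r$ eigenvalues in $(0,\lambda]$, so Lemma \ref{weyl} gives
\begin{equation}\label{count}
k+1-r\leq\frac C\eta\sqrt{\frac\Lambda{\min\{\delta_r,\delta\}}}.
\end{equation}
If $\delta_r<\delta$, we cut along this multi-geodesic and obtain $r+1$ pieces. Otherwise we stop. By \eqref{count}, the total length cut is at most
\[
\sum_{d\geq1}\min\Big\{\delta,\frac{C\Lambda}{\eta^2d^2}\Big\}\leq\frac C\eta\sqrt{\delta\Lambda}\leq C\eta\Lambda.
\]
If we reach $k+1$ pieces, the proof is complete.

Suppose that we stop with $k+1-j$ pieces, where $j\geq1$. Let $L$ be $l_k(X)$ minus the length already cut. We must show that $L\leq(1+C\eta)\Lambda$, so we may assume $L\geq\Lambda$. Every piece $Y$ has two properties.
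\begin{itemize}
\item[(A)] A multi-geodesic that disconnects $Y$ has length at least $\delta$.
\item[(B)] A multi-geodesic that cuts $Y$ into $j+1$ or more parts has length at least $L$.
\end{itemize}
Write $|Y|=2\pi n_Y$. Choose integers $i_Y\geq0$ with sum $j$ such that each $Y$ has at least $i_Y$ eigenvalues in $(0,\lambda]$.

If $\Lambda\geq\log^3N$, then $\delta=\frac1{10}$, and Lemma \ref{weyl} gives $i_Y\leq C\eta^{-1}N^{-1/6}n_Y$. So Lemma \ref{cheap} applies to the pieces with $i_Y\geq1$. It produces $j$ further parts at a cost of at most $Cj\log N\leq C\eta^{-1}\sqrt\Lambda\log N<\Lambda$. This contradicts $L\geq\Lambda$. Hence $\Lambda<\log^3N$.

\step{Step 2: reduction to one piece.}
We shall prove that each piece with $i=i_Y\geq1$ and $n=n_Y$ satisfies
\begin{align}
2n^2\lambda&\geq(1-C\eta)\frac{(i+1)^2}{4(j+1)}L,\label{main1}\\
2n^2\lambda&\geq(1-C\eta)L\qquad\text{if }i=j\leq2.\label{main2}
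\end{align}
These inequalities imply the theorem. Let $q$ be the number of pieces with $i_Y\geq1$. Each of the other $k+1-j-q$ pieces has area at least $2\pi$. So the sum of $n_Y$ over these $q$ pieces is at most $M+2j$, which is at most $(1+\eta)M$ by \eqref{count}. Summing the square roots of \eqref{main1} gives
\[
(1+\eta)^2\Lambda\geq(1-C\eta)\frac{(j+q)^2}{4(j+1)}L.
\]
The fraction is at least $1$ if $q\geq2$ or $j\geq3$. In the remaining case \eqref{main2} applies.

Fix such a piece $Y$. Call a quantity \emph{moderate} if it is $O_\eta((\log N)^C)$, and \emph{negligible} if it is $O_\eta(N^{-1/2}(\log N)^C)$. Thus $\Lambda$, $\Lambda/\delta$ and $j$ are moderate. With $E=2\pi n\lambda$, the quantity $nE/\delta$ is moderate and $\sqrt{E/\delta}$ is negligible.

Let $f_1,\dots,f_i$ be eigenfunctions of $Y$ with eigenvalues in $(0,\lambda]$, orthonormal for the area measure divided by $|Y|$. Put $F=(f_1,\dots,f_i)$. Every function
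\begin{equation}\label{affine}
f=\xi_0+\langle\xi,F\rangle,\qquad\xi_0^2+|\xi|^2=1,
\end{equation}
has mean square $1$ and energy at most $E$.

\step{Step 3: a partition of $Y$ into cells.}
Let $\gamma$ be a short geodesic in $Y$ or on its boundary. Bochner's formula gives $\operatorname{div}\nabla|\nabla f_a|^2\geq-2(1+\lambda)|\nabla f_a|^2$. Apply the mean value inequality in the universal cover, after reflection if $\gamma$ is on the boundary, and integrate along $\gamma$. This bounds $\int_\gamma|\nabla F|^2$ by $C$ times the energy of $F$ in the collar of $\gamma$. By the Cauchy--Schwarz inequality, the integral of $|\nabla F|$ over any family of short geodesics of moderate total length is therefore negligible.

We now construct a finite union of closed curves $\mathcal C$ on which $\int_{\mathcal C}|\nabla F|$ is negligible. Then $f(\mathcal C)$ has negligible measure for every $f$ as in \eqref{affine}. Initially $\mathcal C$ is the boundary of $Y$. Put $h=\eta/(2\sqrt i)$, and do the following for $a=1,\dots,i$ in turn.

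Apply Proposition \ref{transfer} to $f_a$, with $S$ the set of all admissible values, and consider the gaps of the set of all $n$ pants. Their weights are at least $\delta$, by (A). By \eqref{gaps}, the gaps of weight at least $w$ have total size at most $\sqrt{\pi nE/w}$. Taking $w=\delta$, we see that the $t_p$ lie in an interval of moderate length. Taking $w=16\pi nE/h^2$, we see that the admissible $t$ with $|\partial(\{f_a>t\}^*)|>w$ have measure at most $h/4$. By the coarea formula we can thus choose, in each interval $K=(rh,(r+1)h)$ with $r\in\mathbb Z$, an admissible $t$ such that
\[
|\partial(\{f_a>t\}^*)|\leq\frac{16\pi nE}{h^2},\qquad\int_{\{f_a=t\}}|\nabla F|\leq\frac4h\int_{\{f_a\in K\}}|\nabla F|^2.
\]
Add these level sets to $\mathcal C$. They are disjoint from the earlier curves. They increase $\int_{\mathcal C}|\nabla F|$ by at most $4iE/h$, which is negligible. Only a moderate number of them have $\partial(\{f_a>t\}^*)\neq\emptyset$.

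The chosen values divide $\mathbb R^i$ into boxes $Q$ of diameter at most $\eta$. The components of the cores $(F^{-1}(Q))^*$ tile $Y$. The curves between them have total length $B$, where $B/\delta$ is moderate. As long as some tile can be disconnected by a multi-geodesic shorter than $\delta/4$, split it along a shortest one. When there are $s\geq2$ tiles, (A) gives $s\delta\leq2(B+s\delta/4)$, that is, $s\leq4B/\delta$.

We call the final tiles \emph{cells}. Their number $s$ is moderate, and the curves between them form a multi-geodesic $\Gamma$ of length at most $2B$. We add to $\mathcal C$ the short geodesics used in the splittings. To a cell $Z$ we assign the mass $\mu(Z)=|Z|/|Y|$ and the center $F_Z$ of its box.

Let $G$ be the graph in which two cells are adjacent if their common boundary has length at least $\tau=\eta\delta/s^2$. The curves between non-adjacent cells have total length less than $\eta\delta$. By (A), $G$ is connected.

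\step{Step 4: the level sets inside the cells.}
For $f$ as in \eqref{affine} put $f_Z=\xi_0+\langle\xi,F_Z\rangle$, and assume that $f_Z=0$ for some cell. A \emph{domain} is a component of the subgraph of $G$ induced on $\{f_Z>0\}$ or on $\{f_Z<0\}$.

Apply Proposition \ref{transfer} to $f$, $\mathcal C$ and $\Gamma$. Each cell is then a set of pants. If $Q$ is the box of $Z$, we have $|f-f_Z|\leq\eta/2$ on $F^{-1}(Q)$. Cores respect inclusions and the inadmissible values have negligible measure, so
\begin{equation}\label{close}
|t_p-f_Z|\leq\eta\qquad\text{for }p\subset Z.
\end{equation}
For $t$ different from all $t_p$, a cell lies \emph{above} $t$, lies \emph{below} $t$, or is \emph{crossed} by $t$, according to the values $t_p$ of its pants. Let $w_Z(t)$ be the total length of the curves that span $t$ and have both sides in $Z$.

We define $S$ by removing from the admissible values the interval $[-\eta,\eta]$, the $t_p$, and three sets of negligible measure. To estimate these measures we use \eqref{energy} and \eqref{gaps} with all admissible values.

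First, remove each $t$ such that the curves of $\Gamma$ spanning $t$ have total length at least $\tau$. By \eqref{energy} and the Cauchy--Schwarz inequality, this set has measure at most $\tau^{-1}\sqrt{2\pi BE}$. For $t\in S$ we obtain:
\begin{itemize}
\item[(i)] No cell above $t$ is adjacent to a cell below $t$.
\end{itemize}

Second, in every cell remove the gaps of weight less than $(1-\eta)L/(j+1)$. Each has weight at least $\delta/4$, and hence negligible size. Their number is moderate. To see this, divide those of one cell into consecutive groups of $j+1$. If there were more than $2B/(\eta L)$ groups, then in some group the pants between the first and last gap would meet $\Gamma$ in length less than $\eta L$. Cut along this part of $\Gamma$ and along the curves counted by the $j+1$ gaps. This separates $j$ non-empty sets of pants from each other and from the rest of $Y$, using length less than $L$, contrary to (B). For $t\in S$ we obtain:
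\begin{itemize}
\item[(ii)] Every cell crossed by $t$ has $w_Z(t)\geq(1-\eta)L/(j+1)$.
\end{itemize}

The third removal is made only when $j\leq2$. Let $D$ be a positive domain and $t>\eta$ a value not yet removed. Let $W_t$ be the union of the pants of $D$ with $t_p>t$; it is not all of $Y$. By \eqref{close}, a curve of $\Gamma$ in $\partial W_t$ either spans $t$ or lies between non-adjacent cells. Hence
\begin{equation}\label{front}
\sum_{Z\in D}w_Z(t)\geq|\partial W_t|-2\eta\delta.
\end{equation}
The sets $W_t$ are nested. By (B), at most $j-1$ distinct non-empty ones have boundary shorter than $L/j$. We remove the corresponding values of $t$. By (A) and \eqref{front}, the values giving one such set are all spanned by a fixed family of curves of total length at least $\delta/2$. Their measure is thus at most $\sqrt{2\pi E/\delta}$. We do this for every positive domain, and symmetrically for the negative ones. Since $\delta\leq L$, for $t\in S$ we obtain:
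\begin{itemize}
\item[(iii)] If $j\leq2$, $t>0$ and $W_t\neq\emptyset$, then $\sum_{Z\in D}w_Z(t)\geq(1-4\eta)L/j$.
\end{itemize}

\step{Step 5: a one-dimensional model.}
Let $\phi$ be the function given by this set $S$. By \eqref{close}, it varies by at most $2\eta$ on each cell and vanishes on the cells with $f_Z=0$. Since $|\theta(t)-t|\leq3\eta$, inequality \eqref{mass} gives $\frac1n\sum\phi(p)^2\geq1-C\eta$.

Replace each cell $Z=\{p_1,p_2,\dots\}$ by an interval $[0,\mu(Z)]$. On it, let $u$ be the piecewise linear function with $u(r/n)=\phi(p_r)$ that is constant on $[0,1/n]$. Let $w$ equal the weight $w_r$ on $[r/n,(r+1)/n]$. On the disjoint union of these intervals, \eqref{gaps} and the preceding bounds give
\begin{equation}\label{model}
\int w\,u'^2\leq\pi nE=2\pi^2n^2\lambda,\qquad\int u^2\geq1-C\eta.
\end{equation}

Let $D$ be a connected set of cells adjacent to a cell with $f_Z\leq0$. Let $u_D$ be the decreasing rearrangement, on $[0,\mu(D)]$, of the restriction of $u_+$ to $D$. By (i), each $t\in S$ with $0<t<\max_Dt_p$ crosses a cell of $D$. So $u_D$ is continuous, piecewise linear and zero at $\mu(D)$. We extend it by zero.

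Suppose that $u$ has slopes $m_Z$ at the level $\theta(t)$ in the crossed cells. Then $|u_D'|=(\sum m_Z^{-1})^{-1}$ at that level. The Cauchy--Schwarz inequality gives $\sum w_Z(t)m_Z\geq\kappa|u_D'|$, where
\[
\kappa=\Big(\sum_{Z\in D}\sqrt{w_Z(t)}\Big)^2.
\]
We regard $\kappa$ as a function of the point $v$ with $u_D(v)=\theta(t)$. Integrating over the levels yields
\begin{equation}\label{strands}
\int_Dw\,(u_+')^2\geq\int_0^{\mu(D)}\kappa\,u_D'^2.
\end{equation}
The same holds for $u_-$ if $D$ is adjacent to a cell with $f_Z\geq0$.

\step{Step 6: the choice of $f$.}
Take a rooted spanning tree of $G$. Mark a vertex of greatest depth whose subtree has mass greater than $1/(i+1)$, detach that subtree, and repeat as long as possible. Between $1$ and $i$ vertices are marked. Every component $D$ of the tree minus the marked vertices has mass at most $1/(i+1)$ and is adjacent to a marked vertex.

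Choose $f$ with $f_Z=0$ at the marked vertices. By (ii), \eqref{strands} and Wirtinger's inequality, applied to $u_+$ and $u_-$,
\[
\int_Dw\,u'^2\geq(1-\eta)\frac L{j+1}\cdot\frac{\pi^2(i+1)^2}4\int_Du^2.
\]
Summing over $D$ and using \eqref{model} proves \eqref{main1}.

If $i=j=1$, choose $f$ so that $f_Z$ vanishes at a median of the points $F_Z\in\mathbb R$. Every domain has mass at most $\frac12$, and $\kappa\geq(1-4\eta)L$ by (iii). Wirtinger's inequality gives
\begin{equation}\label{last}
\int_Dw\,u'^2\geq(1-4\eta)\pi^2L\int_Du^2
\end{equation}
for every domain $D$. Together with \eqref{model}, this proves \eqref{main2}.

If $i=j=2$, apply Lemma \ref{plane} to the points $F_Z$, and choose $(\xi_0,\xi)$ to define the resulting line. Let $D$ be a domain, say a positive one. Then $\mu(D)\leq1-2x$, and (iii) gives $\kappa\geq\frac12(1-4\eta)L$ at every level.

Suppose that $t$ crosses only one cell of $D$. By (i) and \eqref{close}, this cell and the cells of $D$ above $t$ form a pendant set, whose mass is therefore at most $x$. So the level $\theta(t)$ corresponds to a point $v\leq x$. For $v>x$ at least two cells are crossed, and (ii) gives $\kappa\geq\frac43(1-\eta)L$. Lemma \ref{sturm} now yields \eqref{last}, and \eqref{main2} follows as before.
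\end{proof}

\end{document}
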